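\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\oX}{\overline{X}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\chiac}{\chi_{\mathrm{ac}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cprod}{\mathbin{\square}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Entanglement from Bases and Blocks:\\ Short Proofs of Large Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs of Large Rank-Width}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that an explicit family of $5$-regular $n$-vertex graphs has rank-width at least $n/14$. This strengthens the bound $n/15$ of Cam, Gavoille, Le~Borgne and Martiel. We also give a short proof, with the same constant, of their bound for Cartesian products, which determines the order of the rank-width of the hypercube. Neither proof constructs a matching. The first is a double count around an arbitrary basis of a matrix, and the second uses a rank function that is superadditive over the copies of each factor.
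\keywords{rank-width \and graph state \and Ramanujan graph \and Cartesian product}
\end{abstract}

\section{Introduction}

The \emph{entanglement} of a graph state $\ket{G}$ can be read from the graph $G$. Its entropy across a bipartition of the qubits is the rank of a binary matrix~\cite{HEB04}, and its entanglement width~\cite{VMDB06} is the \emph{rank-width} $\rw(G)$ of Oum and Seymour~\cite{OS06}. Explicit graphs of small degree and large rank-width thus describe highly entangled states with shallow preparation circuits.

Jel\'inek~\cite{Jelinek10} determined the rank-width of the square grid, using matchings that exhibit triangular submatrices. Lee, Lee and Oum~\cite{LLO12} proved linear lower bounds for random graphs. Recently, Cam, Gavoille, Le~Borgne and Martiel~\cite{CGLM26} extended Jel\'inek's method to Ramanujan graphs and to Cartesian products. In each case they design an algorithm that builds a matching, prove that an associated digraph is acyclic, and estimate the size of the output. This note obtains both results by working with ranks directly (Table~\ref{tab:results}).

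\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\caption{\textbf{How the two rank bounds are certified.}}\label{tab:results}
\centering
\begin{tabular}{||l l l l||}
\hline
Graphs & In \cite{CGLM26} & Here & Bound here\\
\hline\hline
Degree-five Ramanujan & greedy matching & any basis & $n/14$ (was $n/15$)\\
\hline
Cartesian products & recursive matching & diagonal blocks & unchanged\\
\hline
\end{tabular}
\end{table}

\subsection{Main technical results}

We prove the three theorems of~\cite{CGLM26} and keep their numbering. The first relates rank-width to the set $\partial X$ of edges leaving a vertex set $X$, through the acyclic chromatic index $\chiac$. Its original proof is already short. We include it for completeness and do not use it afterwards.

\begin{theorem}[\cite{CGLM26}]\label{thm:transfer}
If $G$ has $n$ vertices and at least one edge, then
\[
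 \rw(G)\ \ge\ \min_{n/3\le|X|\le n/2}\frac{|\partial X|}{\chiac(G)}\,.
\]
In particular, $|\partial X|$ may be replaced here by any isoperimetric lower bound for it.
\end{theorem}

The second is the main result of~\cite{CGLM26}, where it is proved with $n/15$.

\begin{theorem}\label{thm:ram}
There is an infinite family of $5$-regular graphs, constructible in deterministic polynomial time, in which every graph on $n$ vertices has rank-width at least $n/14$.
\end{theorem}

From~\cite{CGLM26} we keep the choice of Morgenstern's graphs and the spectral count of two-edge paths with ends on opposite sides of a cut. The new step turns this count into rank. A column basis of an adjacency matrix dominates all non-isolated vertices, and it distinguishes vertices with different neighbourhoods. We can therefore bound its size by the sharing argument used for identifying codes and open locating-dominating sets~\cite{KCL98,SS10}. Since any basis works, there is no deletion procedure and no invariant to maintain.

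\begin{theorem}[\cite{CGLM26}]\label{thm:cartesian}
Let $G=G_1\cprod\cdots\cprod G_k$, where $k\ge1$ and each $G_i$ is connected and has $n_i\ge2$ vertices. Put $n=\prod_i n_i$. Then every cut $(X,\oX)$ satisfies
\[
 \rho_G(X)\ \ge\ \frac{\sqrt2\,|X||\oX|}{n\sqrt{\sum_i n_i^2}}\,,
 \qquad\text{and hence}\qquad
 \rw(G)\ \ge\ \frac{2\sqrt2}{9}\cdot\frac{n}{\sqrt{\sum_i n_i^2}}\,.
\]
\end{theorem}

Here we keep from~\cite{CGLM26} the orientation of edges by a height, the two ways of slicing a product, and the quadratic form of the induction hypothesis. The new step is to take the rank of \emph{all} ascending cut edges. One remark on block triangular matrices shows that this rank is superadditive for both slicings. This replaces the recursive matching and the induction proving its acyclicity. What remains is a short variance computation, of a kind also found in isoperimetry on the cube~\cite{Talagrand93} and in bounds on martingale gaps~\cite{KMM19}.

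The existence of Morgenstern's graphs is the only cited result on which the three proofs depend.

\section{Preliminary Notions}

Graphs are finite and simple. Ranks are taken over $\mathbb{F}_2$, and eigenvalues over $\mathbb{R}$.

\subsection{Cut-rank and rank-width}

Let $G=(V,E)$ have $n\ge2$ vertices. For $X\subseteq V$, write $\oX=V\setminus X$ and let $\partial X$ be the set of edges between $X$ and $\oX$. The pair $(X,\oX)$ is a \emph{cut} if both sets are nonempty. Its \emph{cut-rank} $\rho_G(X)$ is the rank of the $X\times\oX$ submatrix of the adjacency matrix. A cut is \emph{balanced} if both sides have at least $n/3$ vertices, in which case $|X||\oX|\ge2n^2/9$.

A \emph{rank-decomposition} is a tree with leaf set $V$ whose other nodes have degree three. Each tree edge splits the leaves into a cut. The \emph{rank-width} $\rw(G)$ is the minimum, over these trees, of the largest cut-rank of such a cut. The next lemma (see also~\cite[Lemma~2.1]{LLO12}) reduces lower bounds to balanced cuts.

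\begin{lemma}[Folklore]\label{lem:balanced}
Some balanced cut satisfies $\rho_G(X)\le\rw(G)$.
\end{lemma}

\begin{proof}
Suppose that no edge of an optimal tree gives a balanced cut. Direct each edge towards the side with more than $2n/3$ leaves, and take a sink. It is not a leaf, since $n\ge2$. Its three branches then have fewer than $n/3$ leaves each, which is impossible.\qed
\end{proof}

\subsection{Bases and blocks}

We need one elementary fact about rank for each of Theorems~\ref{thm:ram} and~\ref{thm:cartesian}.

\begin{lemma}\label{lem:basis}
Let the vertex set $T$ index a column basis of the adjacency matrix of a graph. Then every non-isolated vertex has a neighbour in $T$, and two vertices with the same neighbours in $T$ have the same neighbours.
\end{lemma}

\begin{proof}
Every column is a sum of columns from $T$. So a row that vanishes on $T$ is zero, and two rows that agree on $T$ are equal.\qed
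\end{proof}

\begin{lemma}\label{lem:blocks}
Let $M$ be a matrix whose rows and columns carry integer labels $g(\cdot)$, with $g(y)\le g(x)+1$ whenever $M_{xy}\ne0$. Replacing by zero all entries with $g(y)\ne g(x)+1$ does not increase the rank.
\end{lemma}

\begin{proof}
Group the rows by $g(x)+1$ and the columns by $g(y)$. Then $M$ is block triangular, and the entries kept form its diagonal blocks. Choose a largest invertible submatrix in each diagonal block. The chosen rows and columns together give a block triangular submatrix of $M$ that is invertible.\qed
\end{proof}

\section{Rank-Width Lower Bounds from Expansion}

\subsection{The general transfer}

A matching is \emph{acyclic} if its vertices induce a forest, and $\chiac(G)$ is the least number of acyclic matchings that partition $E$~\cite{BR18}.

\begin{proof}[of Theorem~\ref{thm:transfer}]
Fix a cut and an acyclic matching. The ends of the matching edges in $\partial X$ index a square submatrix of the $X\times\oX$ matrix. Its determinant is $1$, because a forest has at most one perfect matching. So each acyclic matching has at most $\rho_G(X)$ edges in $\partial X$, and $|\partial X|\le\chiac(G)\rho_G(X)$. Apply this to the smaller side of the cut in Lemma~\ref{lem:balanced}.\qed
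\end{proof}

\subsection{Ramanujan graphs of degree five}

We use the following construction, with parameter $q=4$.

\begin{lemma}[Morgenstern~{\cite[Theorem~5.13]{Mor94}}]\label{lem:morgenstern}
There is an infinite family of $5$-regular graphs, constructible in deterministic time polynomial in their order $n$, whose girth tends to infinity and whose adjacency eigenvalues $5=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le4$ for all $i\ge2$.
\end{lemma}

Given a cut $(X,\oX)$ of a $5$-regular graph, let $d(v)$ be the number of edges of $\partial X$ at $v$, and put
\[
 W=\sum_{v\in V}d(v)\bigl(5-d(v)\bigr).
\]
This is the number of two-edge paths with one end on each side. We bound it from above by the rank and from below by the spectrum.

\begin{lemma}\label{lem:paths}
If $G$ is $5$-regular and has no four-cycle, then $W\le28\,\rho_G(X)$.
\end{lemma}

\begin{proof}
We work in the bipartite graph formed by the edges of $\partial X$ and their ends. Its adjacency matrix has rank $2\rho_G(X)$. Let $T$ index any column basis of this matrix. By Lemma~\ref{lem:basis}, every vertex has a neighbour in $T$.

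Give each vertex $v$ the charge $d(v)(5-d(v))$. Each vertex, whether in $T$ or not, now sends $4$ if its degree is one and $6$ otherwise, split equally among its neighbours in $T$. No vertex outside $T$ is left with positive charge.

A vertex $t\in T$ of degree $d$ receives at most $\max(4d,\,3d+3)$. Indeed, suppose that some neighbour $u$ gives it more than $4$. Then $d(u)\ge2$, and $t$ is the only neighbour of $u$ in $T$. A second vertex whose only neighbour in $T$ is $t$ would have the same neighbours as $u$ by Lemma~\ref{lem:basis}, creating a four-cycle. So every other neighbour of $t$ gives it at most $6/2$, for a total of at most $6+3(d-1)$.

The balance at $t$ is therefore as follows.
\[
\setlength{\arraycolsep}{6pt}
\begin{array}{l|rrrrr}
 \text{degree } d & 1&2&3&4&5\\ \hline
 \text{starts with} & 4&6&6&4&0\\
 \text{sends} & 4&6&6&6&6\\
 \text{receives at most} & 6&9&12&16&20\\ \hline
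 \text{ends with at most} & 6&9&12&14&14
\end{array}
\]
The total charge is still $W$, so $W\le14\,|T|=28\,\rho_G(X)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ram}]
All but finitely many graphs of Lemma~\ref{lem:morgenstern} have no four-cycle. Let $G$ be one of these, with adjacency matrix $A$, and fix a cut $(X,\oX)$. Put $p=|X|/n$ and $f=\one_X-p\one$. Then $f$ and $Af$ are orthogonal to $\one$, and $\|Af\|^2\le16\|f\|^2=16p(1-p)n$. At each vertex $v$, the entries of $A\one_X=5p\one+Af$ and $A\one_{\oX}=5(1-p)\one-Af$ are $d(v)$ and $5-d(v)$ in some order. Hence
\[
 28\,\rho_G(X)\ \ge\ W=\langle A\one_X,A\one_{\oX}\rangle
 =25p(1-p)n-\|Af\|^2\ \ge\ 9p(1-p)n.
\]
For a balanced cut the right side is at least $2n$, so Lemma~\ref{lem:balanced} gives $\rw(G)\ge n/14$.\qed
\end{proof}

The last display holds for every cut, so it also raises the constant $3/10$ in the every-cut estimate of~\cite{CGLM26} to $9/28$.

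\section{Cartesian products}

The product $H\cprod K$ has vertex set $V(H)\times V(K)$. Two pairs are adjacent when they agree in one coordinate and are adjacent in the other. A vertex set $X$ of the product has slices
\[
 X_v=\{u:(u,v)\in X\}\subseteq V(H),\qquad X^u=\{v:(u,v)\in X\}\subseteq V(K).
\]

Let $G=(V,E)$ be a connected graph with a chosen root, and let the \emph{height} $\ell_G(x)$ be the distance from the root to $x$. For $X\subseteq V$, let $D_G(X)$ be the $V\times V$ binary matrix whose $(x,y)$ entry is $1$ exactly when
\[
 xy\in\partial X\quad\text{and}\quad\ell_G(y)=\ell_G(x)+1 .
\]
Call its rank $r_G(X)$ the \emph{ascending rank} of $X$. We root a product at the pair of roots, so that $\ell_{H\cprod K}(u,v)=\ell_H(u)+\ell_K(v)$.

\begin{lemma}\label{lem:ascending}
Let $G,H,K$ be connected rooted graphs.
\begin{enumerate}
\item[(a)] Every cut $(X,\oX)$ of $G$ satisfies $1\le r_G(X)\le2\rho_G(X)$.
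\item[(b)] If $G=H\cprod K$, then every $X\subseteq V(G)$ satisfies
\[
 r_G(X)\ge\sum_{v\in V(K)}r_H(X_v)\qquad\text{and}\qquad r_G(X)\ge\sum_{u\in V(H)}r_K(X^u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A shortest path from the root to the other side contains an ascending cut edge, so $r_G(X)\ge1$. Heights of adjacent vertices differ by at most one. Lemma~\ref{lem:blocks} with $g=\ell_G$, applied to the $X\times\oX$ part of the adjacency matrix, shows that the $X\times\oX$ part of $D_G(X)$ has rank at most $\rho_G(X)$. The same holds for its $\oX\times X$ part, and all its other entries are zero.

(b) An ascending edge of $G$ raises $\ell_H$ by one if it lies in a copy of $H$, and leaves $\ell_H$ unchanged otherwise. Apply Lemma~\ref{lem:blocks} to $D_G(X)$ with $g(u,v)=\ell_H(u)$. What remains is the direct sum of the matrices $D_H(X_v)$. This gives the first inequality, and the second is symmetric.\qed
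\end{proof}

Part (b) is the reason for passing to $r_G$. It fails for $\rho_G$ itself, already for the bipartition of the four-cycle $K_2\cprod K_2$.

\begin{proof}[of Theorem~\ref{thm:cartesian}]
Root the factors arbitrarily and put $\sigma_k=(\sum_{i\le k}n_i^2)^{1/2}$. For any $X\subseteq V(G)$, write $p=|X|/n$ and $s=r_G(X)/n$. We show by induction on $k$ that
\begin{equation}\label{eq:induction}
 \sqrt8\;p(1-p)\ \le\ s\,\sigma_k .
\end{equation}
For $k=0$ the product is a single vertex and both sides vanish. For $k\ge1$, write $G=H\cprod K$ with $K=G_k$. Let $p_v=|X_v|/|V(H)|$, with $v$ uniform in $V(K)$. Since $\E p_v=p$, we have
\[
 p(1-p)=\alpha+\beta,\qquad\text{where}\quad\alpha=\E\bigl[p_v(1-p_v)\bigr],\quad\beta=\Var(p_v).
\]

\paragraph{Copies of $H$.}
Average the induction hypothesis over the sets $X_v$. The first inequality of Lemma~\ref{lem:ascending}(b) gives
\[
 \sqrt8\,\alpha\ \le\ \frac{\sigma_{k-1}}{n}\sum_v r_H(X_v)\ \le\ s\,\sigma_{k-1}.
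\]

\paragraph{Copies of $K$.}
By Lemma~\ref{lem:ascending}(a) and the second inequality of (b), at most $r_G(X)$ copies of $K$ meet both $X$ and $\oX$. Every other copy contributes equally to all the $|X_v|$. So the $p_v$ lie in an interval of length $r_G(X)/|V(H)|=sn_k$, and $\beta\le(sn_k/2)^2$.

\medskip
Finally, $2\alpha+\beta\le2p(1-p)\le1/2$, and therefore
\[
 8(\alpha+\beta)^2=8\alpha^2+8\beta(2\alpha+\beta)\ \le\ 8\alpha^2+4\beta\ \le\ s^2(\sigma_{k-1}^2+n_k^2).
\]
This proves Eq.~\eqref{eq:induction}. For a cut, Lemma~\ref{lem:ascending}(a) now gives $\rho_G(X)\ge ns/2\ge\sqrt2\,np(1-p)/\sigma_k$, which is the first claim. The second follows from Lemma~\ref{lem:balanced}.\qed
\end{proof}

\section{Applications and Discussion}

\subsection{Graph states}

The state $\ket{G}$ is obtained from $\ket{+}^{\otimes n}$ by one controlled-$Z$ gate per edge. As observed in~\cite{CGLM26}, Vizing's theorem schedules these gates in six layers when $G$ is $5$-regular and any two qubits may interact. By Theorem~\ref{thm:ram}, the same six-layer circuits reach entanglement width at least $n/14$.

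\subsection{Other width parameters}

For the hypercube $Q_k$, Theorem~\ref{thm:cartesian} reads $\rw(Q_k)\ge\frac{\sqrt2}{9}\cdot2^k/\sqrt k$. Tree-width supplies an upper bound of the same order, since $\rw(G)\le\tw(G)+1$~\cite{Oum08} and $\tw(Q_k)=\Theta(2^k/\sqrt k)$~\cite{CKS03}. We recover the estimate $\rw(Q_k)=\Theta(2^k/\sqrt k)$ of~\cite{CGLM26}.

\subsection{Final remarks}

Cam et al.\ ask whether the structure of large factors can improve the dependence on the $n_i$. Lemma~\ref{lem:ascending}(b) gives a partial answer, because it credits each copy of a factor with its whole ascending rank. Suppose that
\[
 2\sqrt{|Y||\overline Y|}\ \le\ a_i\,r_{G_i}(Y)\qquad\text{for all }i\text{ and all }Y\subseteq V(G_i).
\]
The function $v\mapsto p_v$ is the average over $u$ of the indicators of the sets $X^u$. The triangle inequality for standard deviations gives
\[
 \sqrt\beta\ \le\ \E_u\frac{\sqrt{|X^u|\,(n_k-|X^u|)}}{n_k}\ \le\ \frac{a_k}{2n}\sum_u r_K(X^u)\ \le\ \frac{sa_k}{2}.
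\]
Thus Theorem~\ref{thm:cartesian} holds with $\sum_i a_i^2$ in place of $\sum_i n_i^2$.

For example, let $G_i$ be bipartite with maximum degree $\Delta$, and suppose that $|\partial Y|\ge h\min(|Y|,|\overline Y|)$ for all $Y$, where $h>0$. Every edge joins consecutive heights, so $D_{G_i}(Y)$ has $|\partial Y|$ nonzero entries, at most $\Delta$ in each row or column. A column basis meets every nonzero row, so $r_{G_i}(Y)\ge|\partial Y|/\Delta^2$, as in~\cite{LLO12}. One may then take $a_i=2\Delta^2\sqrt{n_i}/h$, which is $O(\sqrt{n_i})$ for bounded-degree expanders. We do not know the best dependence on the $n_i$ for such factors.

\paragraph{AI disclosure.} This note and its proofs were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{BR18}
Baste, J., Rautenbach, D.: Degenerate matchings and edge colorings. Discrete Applied Mathematics \textbf{239}, 38--44 (2018)

\bibitem{CGLM26}
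Cam, T., Gavoille, C., Le~Borgne, Y., Martiel, S.: Entanglement from expansion: Deterministic graphs of large rank-width. arXiv:2606.07110 (2026)

\bibitem{CKS03}
Chandran, L.S., Kavitha, T., Subramanian, C.R.: Isoperimetric inequalities and the width parameters of graphs. In: Computing and Combinatorics. LNCS, vol.~2697, pp.~385--393. Springer (2003)

\bibitem{HEB04}
Hein, M., Eisert, J., Briegel, H.J.: Multiparty entanglement in graph states. Physical Review A \textbf{69}(6), 062311 (2004)

\bibitem{Jelinek10}
Jel\'inek, V.: The rank-width of the square grid. Discrete Applied Mathematics \textbf{158}(7), 841--850 (2010)

\bibitem{KCL98}
Karpovsky, M.G., Chakrabarty, K., Levitin, L.B.: On a new class of codes for identifying vertices in graphs. IEEE Transactions on Information Theory \textbf{44}(2), 599--611 (1998)

\bibitem{KMM19}
Khorasgani, H.A., Maji, H.K., Mukherjee, T.: Estimating gaps in martingales and applications to coin-tossing: Constructions and hardness. arXiv:1907.01694 (2019)

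\bibitem{LLO12}
Lee, C., Lee, J., Oum, S.: Rank-width of random graphs. Journal of Graph Theory \textbf{70}(3), 339--347 (2012)

\bibitem{Mor94}
Morgenstern, M.: Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. Journal of Combinatorial Theory, Series B \textbf{62}(1), 44--62 (1994)

\bibitem{Oum08}
Oum, S.: Rank-width is less than or equal to branch-width. Journal of Graph Theory \textbf{57}(3), 239--244 (2008)

\bibitem{OS06}
Oum, S., Seymour, P.D.: Approximating clique-width and branch-width. Journal of Combinatorial Theory, Series B \textbf{96}(4), 514--528 (2006)

\bibitem{SS10}
Seo, S.J., Slater, P.J.: Open neighborhood locating-dominating sets. Australasian Journal of Combinatorics \textbf{46}, 109--119 (2010)

\bibitem{Talagrand93}
Talagrand, M.: Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. Geometric and Functional Analysis \textbf{3}(3), 295--314 (1993)

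\bibitem{VMDB06}
Van den Nest, M., Miyake, A., D\"ur, W., Briegel, H.J.: Universal resources for measurement-based quantum computation. Physical Review Letters \textbf{97}(15), 150504 (2006)

\end{thebibliography}

\end{document}
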